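\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\re}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\str}{\mathrm{str}}

\title{The Euler--Maruyama scheme is optimal in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the solution of a stochastic differential equation
with Lipschitz coefficients can be generated from $N$ evaluations of those
coefficients when the dimension is unrestricted. The minimal worst-case error is
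asymptotic to an explicit constant times $N^{-1/2}$, and the equidistant
Euler--Maruyama scheme attains it. The lower bound covers all adaptive randomised
algorithms, with free access to the Brownian path. It holds even if only the law
of the solution is to be approximated and the equation is known to be linear with
commutative noise. Thus no generic method beats the standard scheme uniformly in
the dimension, even by a constant factor. For $C^r$ coefficients whose derivatives
can be evaluated up to order $k$, we show that the best dimension-free order,
strong or in law, is $\min(r,k+1)/2$.
\end{abstract}

\section{Introduction}
Consider the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\dd X(t)=b(X(t))\dd t+\sigma(X(t))\dd W(t),\qquad X(0)=x_0\in\re^p,
\end{equation}
driven by a $d$-dimensional standard Brownian motion $W$. With $h=T/N$ and
$t_m=mh$, the Euler--Maruyama scheme starts from $X^N(0)=x_0$ and sets
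\begin{equation}\label{em}
X^N(t_{m+1})=X^N(t_m)+b(X^N(t_m))h+\sigma(X^N(t_m))(W(t_{m+1})-W(t_m)).
\end{equation}
It evaluates the coefficients $N$ times. If they are Lipschitz continuous, its
root mean square error is of order $N^{-1/2}$, with no assumption of ellipticity
and with a constant that does not involve $p$ or $d$.

Fukasawa and Ob\l\'oj~\cite{FO} asked for a generic method that does better for
the same effort, measured by the number of steps. They showed that running the
scheme along the hitting times of spheres multiplies the asymptotic mean square
error by $d/(d+2)$, and that no symmetric partition does better. This gain
vanishes as $d\to\infty$. It is not clear from their result whether this is a
weakness of the schemes considered or a feature of the problem.

The classical lower bounds do not decide the question, because they rest on a
shortage of information about $W$. Clark and Cameron~\cite{CC} showed that order
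$1/2$ cannot be improved using the increments of $W$ when the noise is not
commutative. Dickinson~\cite{Di} treated linear functionals of $W$,
M\"uller-Gronbach~\cite{MG} found sharp constants for scalar equations, and
Przyby\l owicz et al.~\cite{PSS} proved order optimality of an Euler scheme for
infinite-dimensional noise when evaluations of the noise are charged. Obstacles
of this kind can be avoided. The Milstein scheme has order one if the noise
commutes or iterated integrals are supplied~\cite{KP}. If only the law of $X$
matters, order $1/2$ is beaten in Wasserstein distance by Davie~\cite{Da},
Alfonsi et al.~\cite{AJK} and Flint and Lyons~\cite{FL}. Recently Blanchet et
al.~\cite{BJL} have sampled uniformly elliptic diffusions exactly with a finite
expected number of evaluations of the coefficients. In all these results the
dimension is fixed. Lower bounds in terms of evaluations of the coefficients were
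given by Petras and Ritter~\cite{PR} and by M\"uller-Gronbach and
Yaroslavtseva~\cite{MY}, for the different problem of computing an expectation.

In this paper the algorithm is given the whole path of $W$, any further
randomness and unlimited computation. It pays only for evaluating the
coefficients. Our first main result is that, over the usual class of Lipschitz
equations in all dimensions, the minimal error with $N$ evaluations is
\begin{equation*}
(1+o(1))\,\frac{RL^2T\,\mathrm{e}^{(a+L^2/2)T}}{\sqrt{2N}},
\end{equation*}
and that (\ref{em}) attains it. Here $a$ and $L$ are the Lipschitz constants of
$b$ and $\sigma$, and $R$ is a bound on the initial data. The answer is the same
for the strong error and for the error in law, and the lower bound already holds
for linear equations with commutative noise. In the dimension-free sense, the
question of \cite{FO} therefore has a negative answer, down to the constant. Our
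second main result shows what is gained from smoothness and from evaluating
derivatives: the best dimension-free order is that of Taylor expansion, again
even in law.

The formulation follows the black-box theory of convex optimisation of Nemirovski
and Yudin~\cite{NY}, in which exact constants were found by Drori~\cite{Dr}. We
borrow from that theory the device of hiding an instance by a rotation. For
randomised algorithms we use it in a form close to the reduction to block Krylov
methods of Chewi et al.~\cite{Ch}. The sharp constant comes from a bound on the
Hessians of the polynomials that an algorithm can construct, an idea taken from
the work of Mignon and Ressayre~\cite{MR} in algebraic complexity.

Section~2 defines the minimal errors and states the main theorem. Section~3
treats an explicit example and then smooth coefficients. All proofs are in
Section~4.

\section{The minimal error for Lipschitz equations}
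We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\mathrm{HS}}$ for the
Hilbert--Schmidt norm, $\|\cdot\|_2$ for the norm of $L^2(\Pb)$ and $\sigma_j$
for the $j$th column of $\sigma$.

An \emph{algorithm} is told $p$, $d$, $x_0$ and a class of equations to which
(\ref{sde}) belongs. It has a random seed, consisting of the path of $W$ and any
other random variables that do not depend on the equation. It chooses points
$u_1,u_2,\ldots\in\re^p$ one at a time and receives $(b(u_i),\sigma(u_i))$ for
each. After a random number $\nu$ of evaluations it stops and returns
$Y\in\re^p$. The points, the decision to stop and the output are arbitrary
measurable functions of the seed and of the answers received so far. The
algorithm has \emph{cost} $N$ if $\E[\nu]\le N$ for every equation in the class.
The schemes of \cite{FO} and derivative-free Runge--Kutta schemes are examples.

The \emph{strong error} is $\|X(T)-Y\|_2$. The \emph{error in law} is the
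$1$-Wasserstein distance
\begin{equation*}
\sup\left\{|\E[\varphi(X(T))]-\E[\varphi(Y)]| : \varphi
\text{ bounded and $1$-Lipschitz}\right\}.
\end{equation*}
For a class $\mathcal{C}$, let $e^{\str}_N(\mathcal{C})$ and
$e^{\law}_N(\mathcal{C})$ be the infima, over algorithms of cost $N$, of the
supremum over $\mathcal{C}$ of these errors. Clearly $e^{\law}_N\le e^{\str}_N$.

Fix $a\ge0$ and $L,R,T>0$. Let $\mathcal{E}$ be the class of equations
(\ref{sde}), with any $p$ and $d$, such that for all $x,y\in\re^p$
\begin{equation}\label{class}
\begin{aligned}
|b(x)-b(y)|&\le a|x-y|, & \|\sigma(x)-\sigma(y)\|_{\mathrm{HS}}&\le L|x-y|,\\
|b(x)|^2&\le a^2(\kappa^2+|x|^2), & \|\sigma(x)\|_{\mathrm{HS}}^2&\le L^2(\kappa^2+|x|^2),
\end{aligned}
\end{equation}
for some $\kappa\ge0$ with $\kappa^2+|x_0|^2\le R^2$. Every equation with
Lipschitz coefficients lies in such a class. Let $\mathcal{L}\subset\mathcal{E}$
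consist of the equations with $b(x)=ax$ and $\sigma_j(x)=A_jx$, where
$A_1,\dots,A_d$ are commuting matrices. Put
\begin{equation*}
\tau=L^2T,\qquad \Lambda=R\,\tau\,\mathrm{e}^{aT+\tau/2}.
\end{equation*}

\begin{thm}\label{main}
Let $N\ge1$ be an integer.
\begin{enumerate}
\item[(i)] There is a constant $C$, depending only on $a,L,R,T$, such that for
every equation in $\mathcal{E}$ the scheme (\ref{em}) satisfies
\begin{equation*}
\E\left[|X(T)-X^N(T)|^2\right]\le\frac{\Lambda^2}{2N}+\frac{C}{N^{7/6}}.
\end{equation*}
\item[(ii)] We have
\begin{equation*}
e_N^{\law}(\mathcal{L})^2\ge\frac{\Lambda^2}{2N+3+4\tau+\tau^2}.
\end{equation*}
\end{enumerate}
Consequently, for $\mathcal{C}=\mathcal{E}$ and for $\mathcal{C}=\mathcal{L}$,
\begin{equation}\label{limit}
\lim_{N\to\infty}\sqrt{2N}\,e^{\law}_N(\mathcal{C})
=\lim_{N\to\infty}\sqrt{2N}\,e^{\str}_N(\mathcal{C})=\Lambda .
\end{equation}
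The limits are unchanged if at cost $N$ we admit only equations with noise
dimension $d_N$, for any sequence with $d_N/N\to\infty$.
\end{thm}

\begin{remark}\upshape
Suppose that a method of cost $N$ has an error, strong or in law, of at most
$\theta_N$ times the strong error of (\ref{em}) for every equation in
$\mathcal{L}$. Then $\theta_N\ge1-O(N^{-1/6})$. This applies to random
partitions, non-Gaussian increments, L\'evy areas, couplings and rejection
sampling alike. Since the equations are linear, it also applies when a
directional derivative of the coefficients is charged as one evaluation.
\end{remark}

\begin{remark}\label{scope}\upshape
The scope of the theorem has three limits. First, the state dimension of the
equations used for (ii) is very large; Section~3 gives lower bounds in moderate
dimensions. We do not determine the constant for fixed $d$ as $N\to\infty$.
Second, the unit of cost is an evaluation of $\sigma$ at one point, as in
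\cite{FO}. If the $d$ columns can be evaluated at $d$ different points for the
same price, then R\"o\ss ler's schemes~\cite{Ro} reach order one for smooth
coefficients at a bounded cost per step. For Lipschitz coefficients the order
$1/2$ remains optimal in that model too, by Theorem~\ref{smooth} with $r=1$ and
$d=3$. Third, the theorem concerns generating samples. It does not limit
extrapolation methods for the expectation of a smooth function.
\end{remark}

We now describe the idea behind (ii). For a power series
$F=\sum_\alpha c_\alpha z^\alpha$ in $z\in\re^d$, set
\begin{equation*}
\|F\|^2=\sum_\alpha\alpha!\,c_\alpha^2,\qquad \|F\|_*^2=\|F\|^2+\|\Delta F\|^2,
\end{equation*}
where $\Delta$ is the Laplacian. The first is the norm of the Bargmann--Fock
space. It is invariant under rotations, multiplication by $z_j$ is adjoint to
$\partial_j$, and for every polynomial $q$
\begin{equation}\label{repr}
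(q(\partial)F)(w)=\langle F,\,q(z)\mathrm{e}^{w\cdot z}\rangle .
\end{equation}
Homogeneous components of different degrees are orthogonal for both norms.

We take polynomials with the norm $\|\cdot\|_*$ as the state space, and a
multiple of multiplication by $z_j$ as $A_j$. Apart from a truncation and a
constant factor, the solution is then of the form
\begin{equation*}
Z_w(z)=\exp\left(w\cdot z-\tfrac{s}{2}|z|^2\right),
\end{equation*}
with $|w|^2\approx sd\approx\tau$. The It\^o correction $s|z|^2/2$ has a small
Fock norm, but it makes $Z_w$ almost harmonic. An algorithm must reproduce this
correction with only the few directions that it has explored.

Call a polynomial $P$ \emph{$n$-reachable} if $P\in U_n$ for some chain
\begin{equation*}
U_0=\re1,\qquad U_k=U_{k-1}+\spn\{z_1Q_k,\dots,z_dQ_k\},\quad Q_k\in U_{k-1},
\quad 1\le k\le n.
\end{equation*}
The proof of (ii) shows that every algorithm is in effect confined to such
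polynomials, and then applies the following lemma.

\begin{lem}\label{key}
Let $0<s<1$, $w\in\re^d$ and $0\le n<d$. Every $n$-reachable polynomial $P$
satisfies
\begin{equation*}
\|P-Z_w\|_*\ge\frac{s(d-1-n)\,\mathrm{e}^{(1-s)|w|^2/2}}{\sqrt{2n+3+4|w|^2+|w|^4}}.
\end{equation*}
\end{lem}

\section{Moderate dimensions and smooth coefficients}
Throughout this section $T=1$ and $x_0=0$.

\subsection{A quadratic example}
For a symmetric $d\times d$ matrix $B$, consider the equation in $\re^{d+1}$
\begin{equation}\label{quad}
\dd X'(t)=\dd W(t),\qquad \dd X''(t)=BX'(t)\cdot\dd W(t).
\end{equation}
Then $2X''(1)=W(1)\cdot BW(1)-\tr B$, and an evaluation of the coefficients is a
product of $B$ with a vector. With $\Delta_mW=W(t_m)-W(t_{m-1})$, the error of
(\ref{em}) equals
\begin{equation*}
\frac12\Big(\sum_{m=1}^N\Delta_mW\cdot B\Delta_mW-\tr B\Big),
\end{equation*}
whose mean square is $\|B\|_{\mathrm{HS}}^2/(2N)$. So the scheme is computing the
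randomised trace estimator of Girard and Hutchinson~\cite{Gi,Hu}. For traceless
$B$, the factor $d/(d+2)$ of \cite{FO} is the reduction in variance obtained by
drawing the test vectors from a sphere.

\begin{prop}\label{trace}
Let $d>N+1$. For every algorithm of cost $N$ for the equations (\ref{quad}),
there is a matrix $B\neq0$ for which the mean square error is at least
\begin{equation*}
\Big(1-\frac{N+1}{d}\Big)\frac{N}{N+3}\cdot\frac{\|B\|_{\mathrm{HS}}^2}{2N}.
\end{equation*}
\end{prop}

Hence, for the strong error and $1\ll N\ll d$, a uniform improvement on
(\ref{em}) is already impossible in state dimension $d+1$. The restriction
$N\ll d$ is needed here, since $d$ evaluations determine $B$. The proposition is
a lower bound for trace estimation, and its proof is the Gaussian matrix argument
familiar in that subject; see \cite{WWZ,JPWZ,WoZZ} for earlier bounds.

\subsection{Evaluating derivatives}
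For an integer $r\ge1$, let $\mathcal{S}_r$ be the class of equations, with any
$p$ and $d$, whose coefficients are $C^r$ and have all derivatives of orders
$0,\dots,r$ bounded by $1$. Derivatives are measured in the norm of multilinear
maps, with the Hilbert--Schmidt norm on the values of $\sigma$. Fix
$0\le k\le r$. Suppose now that one evaluation returns all partial derivatives of
$b$ and $\sigma$ of order at most $k$ at the chosen point. Denote the resulting
minimal errors by $e^{\law}_{N,k}$ and $e^{\str}_{N,k}$.

\begin{thm}\label{smooth}
Let $q=\min(r,k+1)$. There are constants $c,C>0$, depending only on $r$, such
that for all $N\ge1$
\begin{equation*}
cN^{-q/2}\le e^{\law}_{N,k}(\mathcal{S}_r)\le e^{\str}_{N,k}(\mathcal{S}_r)\le CN^{-q/2}.
\end{equation*}
The lower bound holds for equations with $p$ and $d$ bounded by a polynomial in
$N$. If $q=r$, it holds with $d=3$ and $p=O(N^{3/2})$.
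\end{thm}

\begin{remark}\upshape
With $k=0$, the theorem says that no amount of smoothness lets a derivative-free
method exceed order $1/2$ uniformly in the dimension, even in law. The equations
used when $q<r$ have no It\^o correction, so this barrier applies equally to
Stratonovich equations. With $r=1$, which is the regularity assumed in \cite{FO},
three driving Brownian motions are enough to rule out a better order with a
constant independent of $p$.
\end{remark}

\section{Proofs}
\subsection{Proof of Theorem \ref{main}(i)}
Here $C$ denotes constants depending only on $a,L,R,T$. Put $\mu=2a+L^2$. By
(\ref{class}), It\^o's formula and Gronwall's inequality,
\begin{equation}\label{moment}
\kappa^2+\E[|X(t)|^2]\le R^2\mathrm{e}^{\mu t}.
\end{equation}
Hence $\|X(t)-X(u)\|_2\le C|t-u|^{1/2}$, and the usual Gronwall argument shows
that $D_m=X(t_m)-X^N(t_m)$ satisfies $\|D_m\|_2\le Ch^{1/2}$. No dimension enters,
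because the It\^o isometry involves only the Hilbert--Schmidt norm. Write
$\underline t=h\lfloor t/h\rfloor$ and
\begin{equation*}
S_m=\int_0^{t_m}\{b(X(t))-b(X(\underline t))\}\dd t .
\end{equation*}

\noindent{\bf Step 1)}: We show that $\|S_m\|_2\le Ch^{2/3}$.\\
First let $f(w)=b(x+\Sigma w)$ for a fixed point $x$ and matrix $\Sigma$, and let
$\delta$ be a multiple of $h$. We claim that
\begin{equation}\label{riemann}
\Big\|\int_0^\delta\{f(W(t))-f(W(\underline t))\}\dd t\Big\|_2
\le2a\|\Sigma\|_{\mathrm{HS}}\,h\sqrt\delta .
\end{equation}
We use time reversal, as in F\"ollmer et al.~\cite{FPS}. After mollifying we may
assume that $b$ is smooth, so that
$\|Df\|_{\mathrm{HS}}\le a\|\Sigma\|_{\mathrm{HS}}$. With
$g(t)=\underline t+h-t\in(0,h]$, the integral in (\ref{riemann}) equals the
Stratonovich integral $\int_0^\delta g(t)Df(W(t))\circ\dd W(t)$. This is the mean
of
\begin{equation*}
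\int_0^\delta g(t)Df(W(t))\dd W(t)\quad\text{and}\quad
-\int_0^\delta g(\delta-t)Df(\hat W(t))\dd\hat W(t),
\end{equation*}
where $\hat W(t)=W(\delta-t)$. The first has norm at most
$a\|\Sigma\|_{\mathrm{HS}}h\sqrt\delta$. In its own filtration, $\hat W$ has
increments equal to those of a Brownian motion minus
$\hat W(t)(\delta-t)^{-1}\dd t$. So the second has norm at most
\begin{equation*}
a\|\Sigma\|_{\mathrm{HS}}h\sqrt\delta+ah\int_0^\delta\frac{\|\Sigma W(t)\|_2}{t}\dd t
=3a\|\Sigma\|_{\mathrm{HS}}h\sqrt\delta .
\end{equation*}
This proves (\ref{riemann}).

Now cut $[0,t_m]$ into blocks of length $\delta=h\lceil N^{1/3}\rceil$, the last
one possibly shorter. On the block starting at $u$, replace $X(t)$ by
$X(u)+\sigma(X(u))(W(t)-W(u))$, which differs from it by at most $C\delta$ in
$L^2$. By (\ref{riemann}), applied conditionally on the past at time $u$, the
block contributes at most $C(\delta^2+h\sqrt\delta)$ to $\|S_m\|_2$. Summing over
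the blocks gives $C(\delta+h/\sqrt\delta)\le Ch^{2/3}$.

\smallskip\noindent{\bf Step 2)}: We estimate $\tilde D_m=D_m-S_m$.\\
We have
\begin{equation*}
\tilde D_{m+1}=\tilde D_m+h\{b(X(t_m))-b(X^N(t_m))\}
+\int_{t_m}^{t_{m+1}}\{\sigma(X(t))-\sigma(X^N(t_m))\}\dd W(t).
\end{equation*}
The last term is orthogonal to the others, so
\begin{equation*}
\|\tilde D_{m+1}\|_2^2\le(\|\tilde D_m\|_2+ah\|D_m\|_2)^2
+L^2\int_{t_m}^{t_{m+1}}\|X(t)-X^N(t_m)\|_2^2\,\dd t .
\end{equation*}
For $t\in[t_m,t_{m+1}]$, the vector $X(t)-X^N(t_m)$ is the sum of $D_m$, a
stochastic integral orthogonal to $D_m$, and a drift term of norm at most $Ch$.
By (\ref{moment}),
\begin{equation*}
\|X(t)-X^N(t_m)\|_2^2\le\|D_m\|_2^2+L^2R^2\mathrm{e}^{\mu t_{m+1}}(t-t_m)+Ch^{3/2}.
\end{equation*}
By Step 1, the norms $\|D_m\|_2$ and $\|\tilde D_m\|_2$ are both at most
$Ch^{1/2}$ and differ by at most $Ch^{2/3}$. Therefore
\begin{equation*}
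\|\tilde D_{m+1}\|_2^2\le\mathrm{e}^{\mu h}\|\tilde D_m\|_2^2
+\tfrac12L^4R^2\mathrm{e}^{\mu t_{m+1}}h^2+Ch^{13/6}.
\end{equation*}
Iterating from $\tilde D_0=0$ and using Step 1 once more, we get
\begin{equation*}
\|D_N\|_2^2\le\tfrac12L^4R^2\mathrm{e}^{\mu T}Th+Ch^{7/6}
=\frac{\Lambda^2}{2N}+Ch^{7/6}.
\end{equation*}

\subsection{Proof of Lemma \ref{key}}
Let $Q_1,\dots,Q_n$ generate a chain with $P\in U_n$, and let $e$ be a unit
vector with $w\in\re e$. The conditions
\begin{equation*}
u\cdot e=0,\qquad \partial_uQ_k(w)=0\quad(1\le k\le n)
\end{equation*}
hold on some subspace $S\subset\re^d$ of dimension $d-1-n$. For $u\in S$ and any
linear form $\ell$,
\begin{equation*}
\partial_u^2(\ell Q_k)(w)=2\ell(u)\partial_uQ_k(w)+\ell(w)\partial_u^2Q_k(w)
=\ell(w)\partial_u^2Q_k(w).
\end{equation*}
Since $Q_k\in U_{k-1}$, induction on $k$ shows that $\partial_u^2Q(w)=0$ for all
$Q\in U_k$. In particular $\partial_u^2P(w)=0$ for all $u\in S$.

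Choose orthonormal coordinates in which $e$ is the first basis vector and $S$ is
spanned by the last $d-1-n$. For $j\ge n+2$ we have $w_j=0$, so
$\partial_j^2Z_w(w)=-sZ_w(w)$. Put $F=P-Z_w$ and
$q(z)=z_1^2+\dots+z_{n+1}^2$. We may assume $\|F\|_*<\infty$. Then
\begin{equation}\label{tr}
s(d-1-n)\mathrm{e}^{(1-s/2)|w|^2}=\sum_{j=n+2}^d\partial_j^2F(w)
=\Delta F(w)-(q(\partial)F)(w).
\end{equation}
The series $z_j^2\mathrm{e}^{|w|z_1}$, $1\le j\le n+1$, are mutually orthogonal.
Expanding the exponential gives
\begin{equation*}
\|\mathrm{e}^{w\cdot z}\|^2=\mathrm{e}^{|w|^2},\qquad
\|q\,\mathrm{e}^{w\cdot z}\|^2=(2+4|w|^2+|w|^4+2n)\,\mathrm{e}^{|w|^2}.
\end{equation*}
By (\ref{repr}) and the Cauchy--Schwarz inequality, the right hand side of
(\ref{tr}) is at most
\begin{equation*}
\mathrm{e}^{|w|^2/2}\Big(\|\Delta F\|+\sqrt{2n+2+4|w|^2+|w|^4}\,\|F\|\Big)
\le\mathrm{e}^{|w|^2/2}\sqrt{2n+3+4|w|^2+|w|^4}\,\|F\|_* .
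\end{equation*}
The lemma follows.

\subsection{Proof of Theorem \ref{main}(ii) and of (\ref{limit})}
Fix integers $d>M\ge\max(N,2\tau)$ and put
\begin{equation*}
\lambda^2=\frac{L^2}{d+5M},\qquad s=\lambda^2T=\frac{\tau}{d+5M}<1 .
\end{equation*}

\noindent{\bf Step 1)}: We construct the equations.\\
Let $P$ be a homogeneous polynomial of degree $m$. Since $z_j$ is adjoint to
$\partial_j$, we have $\sum_j\|\partial_jP\|^2=m\|P\|^2$ and
$\sum_j\|z_jP\|^2=(d+m)\|P\|^2$. From $\Delta(z_jP)=z_j\Delta P+2\partial_jP$ we
get
\begin{equation*}
\sum_{j=1}^d\|\Delta(z_jP)\|^2=(d+m-2)\|\Delta P\|^2+4\|\Delta P\|^2+4m\|P\|^2 .
\end{equation*}
As $\Delta P=0$ for $m\le1$, it follows that
\begin{equation}\label{mult}
\sum_{j=1}^d\|z_jP\|_*^2\le(d+5m)\|P\|_*^2 .
\end{equation}

Write $[F]$ for the part of a power series $F$ of degree at most $M$. Let $H$ be
the space of polynomials of degree at most $M$, with the norm $\|\cdot\|_*$. It
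is a commutative algebra under the product $[PQ]$. For a large integer $K$,
identify the orthogonal sum $H^K$ isometrically with $\re^p$, and let $H$ act on
it by multiplying each component. We identify $H$ with the first summand of
$H^K$, so that the constant polynomial $1$ is a unit vector of $\re^p$. Let $A_j$
be the action of $\lambda z_j$. These maps commute, and
$\sum_j|A_jx|^2\le L^2|x|^2$ by (\ref{mult}).

For each orthogonal $p\times p$ matrix $O$, the equation with
\begin{equation}\label{hard}
x_0=R\,O1,\qquad b(x)=ax,\qquad\sigma_j(x)=OA_jO^\top x
\end{equation}
thus belongs to $\mathcal{L}$, with $\kappa=0$. By It\^o's formula, its solution
is
\begin{equation}\label{sol}
X(T)=R\,\mathrm{e}^{aT}O[Z_w],\qquad w=\lambda W(T).
\end{equation}

The truncation is harmless. The component $Z^{(m)}$ of degree $m$ of
$\exp(\lambda z\cdot W(t)-\lambda^2t|z|^2/2)$ satisfies
$\dd Z^{(m)}=\lambda\sum_jz_jZ^{(m-1)}\dd W^j$. By (\ref{mult}) and the It\^o
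isometry,
\begin{equation*}
\E\|Z^{(m)}(T)\|_*^2\le c_m:=\frac1{m!}\prod_{i=0}^{m-1}s(d+5i).
\end{equation*}
Here $c_{M+1}\le\tau^{M+1}/(M+1)!$, and $c_{m+1}/c_m\le\tau/M\le1/2$ for
$m\ge M$. So, for $w=\lambda W(T)$,
\begin{equation}\label{tail}
\E\|Z_w-[Z_w]\|_*^2\le\frac{2\tau^{M+1}}{(M+1)!}.
\end{equation}

\smallskip\noindent{\bf Step 2)}: We describe what an algorithm can learn.\\
Fix an algorithm of cost $N$ and run it on (\ref{hard}), with $O$ drawn from the
Haar measure independently of the seed. Then $\E[\nu]\le N$ still holds. Treat
the output as one more evaluation point, $u_{\nu+1}=Y$, and put $u_k=0$ for
$k>\nu+1$. Let $\xi_k=O^\top u_k$, and take $K$ so large that
$p>1+(M+1)(d+1)$.

We claim that, on an extension of the probability space, there are independent
standard Gaussian vectors $g_1,\dots,g_{M+1}$ in $\re^p$ such that, for
$1\le k\le M+1$,
\begin{equation}\label{chain}
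\xi_k\in V_{k-1}+\re g_k,
\end{equation}
where
\begin{equation*}
V_0=\re1,\qquad V_k=V_{k-1}+\re g_k+\spn\{A_1\xi_k,\dots,A_d\xi_k\}.
\end{equation*}
Let $\mathcal{G}_k$ be generated by the seed, by $g_i$ and $\xi_i$ for $i\le k$,
and by the restriction of $O$ to $V_k$. We construct the $g_k$ inductively,
maintaining the following property: given $\mathcal{G}_k$, the matrix $O$ is
uniformly distributed among the orthogonal matrices with that restriction. This
is true for $k=0$.

The initial value and the first $k$ answers are $\mathcal{G}_k$-measurable, and
hence so is $u_{k+1}$. Write $u_{k+1}=Ov+te$, where $v\in V_k$, $t\ge0$ and the
unit vector $e\perp OV_k$ are $\mathcal{G}_k$-measurable. Given $\mathcal{G}_k$,
the vector $\gamma=O^\top e$ is uniform on the unit sphere of $V_k^\perp$. Put
$g_{k+1}=\chi\gamma+\zeta$. Here $\chi$ has the chi distribution with
$\dim V_k^\perp$ degrees of freedom, $\zeta$ is standard Gaussian on $V_k$, and
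both are drawn afresh. Then $g_{k+1}$ is standard Gaussian and independent of
$\mathcal{G}_k$, and $\xi_{k+1}=v+t\gamma$ satisfies (\ref{chain}). Given
$\mathcal{G}_k$ and $g_{k+1}$, the space $V_{k+1}$ is determined, and $O$ is
uniform subject to its restriction to $V_k+\re\gamma\subset V_{k+1}$.
Conditioning further on its restriction to $V_{k+1}$ completes the induction.

\smallskip\noindent{\bf Step 3)}: We remove the Gaussian vectors.\\
Let $G=\{\sum_{k=1}^{M+1}P_kg_k:P_k\in H\}$. This subspace of $H^K$ is invariant
under every $A_j$. Let $\delta_K$ be the norm of the orthogonal projection from
$G$ to the first summand $H$. We show that $\delta_K\to0$ in probability as
$K\to\infty$.

Write $g_k=(g_{k,1},\dots,g_{k,K})$. The quadratic forms
\begin{equation*}
\Phi_l(P_1,\dots,P_{M+1})=\Big\|\sum_k[P_kg_{k,l}]\Big\|_*^2,\qquad 1\le l\le K,
\end{equation*}
on the finite-dimensional space $H^{M+1}$ are independent, with a common law that
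depends neither on $K$ nor on the algorithm. Expanding $g_{k,l}$ in an
orthonormal basis of $H$ containing $1$ shows that
$\E[\Phi_l]\ge\sum_k\|P_k\|_*^2$. By the law of large numbers, with probability
tending to one, $\sum_l\Phi_l\ge\frac K2\sum_k\|P_k\|_*^2$ for all $(P_k)$. Since
$\delta_K^2$ is the supremum of $\Phi_1/\sum_l\Phi_l$, it tends to zero in
probability.

Fix $\delta\in(0,1)$ and suppose that $\delta_K\le\delta$ and $\nu\le M$. For
$P\in H$ and $g\in G$,
\begin{equation*}
|P+g|^2\ge|P|^2-2\delta|P||g|+|g|^2\ge(1-\delta^2)|P|^2 .
\end{equation*}
So the sum $H+G$ is direct, and the projection $\pi$ onto $H$ along $G$ has norm
at most $(1-\delta^2)^{-1/2}$. All the $V_k$ lie in $H+G$. The map $\pi$ commutes
with the $A_j$ and annihilates the $g_k$. By (\ref{chain}), the spaces
$U_k=\pi V_k$ and the polynomials $Q_k=\pi\xi_k$ satisfy
\begin{equation*}
Q_k\in U_{k-1},\qquad U_k=U_{k-1}+\spn\{[z_1Q_k],\dots,[z_dQ_k]\}.
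\end{equation*}
The elements of $U_k$ have degree at most $k$, so no truncation occurs for
$k\le M$. Put $Y'=R^{-1}\mathrm{e}^{-aT}O^\top Y$, which is a multiple of
$\xi_{\nu+1}$. We conclude that $\pi Y'$ is $\nu$-reachable and that
\begin{equation}\label{proj}
|Y'-[Z_w]|\ge\sqrt{1-\delta^2}\,\|\pi Y'-[Z_w]\|_*\qquad\text{for all }w\in\re^d .
\end{equation}

\smallskip\noindent{\bf Step 4)}: We choose a test function and pass to the
limit.\\
For $\varepsilon\in(0,\tau)$, define
\begin{gather*}
\mathcal{T}=\big\{w\in\re^d:\ \big||w|^2-\tau\big|\le\varepsilon,\
\|Z_w-[Z_w]\|_*\le\varepsilon N^{-1/2}\big\},\\
\Gamma=s(d-1-M)\mathrm{e}^{(1-s)(\tau-\varepsilon)/2},\qquad
\psi(n)=\big(2n+3+4(\tau+\varepsilon)+(\tau+\varepsilon)^2\big)^{-1/2},\\
\varphi(y)=\min\Big\{\Gamma\psi(0),\ \inf_{w\in\mathcal{T}}|y-[Z_w]|\Big\}.
\end{gather*}
The function $\varphi$ is nonnegative, bounded and $1$-Lipschitz. By (\ref{sol}),
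for every $O$,
\begin{equation*}
\E[\varphi(R^{-1}\mathrm{e}^{-aT}O^\top X(T))]\le\Gamma\psi(0)\,
\Pb[\lambda W(T)\notin\mathcal{T}].
\end{equation*}
On the event $\{\delta_K\le\delta,\ \nu\le M\}$, Lemma~\ref{key} and (\ref{proj})
give
\begin{equation*}
\varphi(Y')\ge\sqrt{1-\delta^2}\,\Gamma\psi(\nu)-\varepsilon N^{-1/2}.
\end{equation*}
Since $\psi$ is convex and decreasing,
$\E[\psi(\nu)1_{\{\nu\le M\}}]\ge\psi(N)-\psi(M)$. Therefore
\begin{equation*}
\E[\varphi(Y')]\ge\sqrt{1-\delta^2}\,\Gamma(\psi(N)-\psi(M))-\varepsilon N^{-1/2}
-\Gamma\psi(0)\Pb[\delta_K>\delta].
\end{equation*}
This is an average over $O$, so the same bound holds for some fixed $O$. For that
equation we test with the $1$-Lipschitz function
$x\mapsto R\mathrm{e}^{aT}\varphi(R^{-1}\mathrm{e}^{-aT}O^\top x)$. Let
$K\to\infty$ and then $\delta\to0$. Writing $\mathcal{L}_d$ for the equations in
$\mathcal{L}$ with noise dimension $d$, we obtain
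\begin{equation}\label{final}
\frac{e_N^{\law}(\mathcal{L}_d)}{R\,\mathrm{e}^{aT}}\ge\Gamma(\psi(N)-\psi(M))
-\frac{\varepsilon}{\sqrt N}-\Gamma\psi(0)\,\Pb[\lambda W(T)\notin\mathcal{T}].
\end{equation}
The variable $|\lambda W(T)|^2$ has mean $sd$ and variance $2s^2d\le2\tau^2/d$.
If $|sd-\tau|\le\varepsilon/2$, then Chebyshev's inequality and (\ref{tail}) give
\begin{equation}\label{typ}
\Pb[\lambda W(T)\notin\mathcal{T}]\le\frac{8\tau^2}{\varepsilon^2d}
+\frac{2N\tau^{M+1}}{\varepsilon^2(M+1)!}.
\end{equation}

For fixed $N$, let $d\to\infty$, then $M\to\infty$ and then $\varepsilon\to0$ in
(\ref{final}). We have $sd\to\tau$ and $\Gamma\to\tau\mathrm{e}^{\tau/2}$, and
(ii) follows. Together with (i), this proves (\ref{limit}).

Finally, let $d=d_N$ with $d_N/N\to\infty$, and take
$M=\lceil\sqrt{d_NN}\rceil$. Then $M/N\to\infty$ and $M/d_N\to0$, so
$\Gamma\to\tau\mathrm{e}^{(\tau-\varepsilon)/2}$, and both $\psi(M)$ and the right
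hand side of (\ref{typ}) are $o(N^{-1/2})$. Multiply (\ref{final}) by
$\sqrt{2N}$, and let $N\to\infty$ and then $\varepsilon\to0$. This gives the last
assertion of the theorem.

\subsection{Proof of Proposition \ref{trace}}
Let $B=G+\theta I$, where $\theta$ is standard normal and $G$ is an independent
symmetric Gaussian matrix. Its entries on and above the diagonal are independent
and centred, with variances $2$ and $1$ respectively. Then
$\E\|B\|_{\mathrm{HS}}^2=d(d+2)$.

Condition on the seed and give the algorithm the product $BW(1)$ at the start.
Orthonormalising, we may assume that it learns $Bu_1,\dots,Bu_n$ for adaptively
chosen orthonormal vectors $u_i$, where $n\le\nu+1$. The law of $G$ is invariant
under orthogonal conjugation. By induction, given $\theta$ and the first $i$
products, the compression of $G$ to $\{u_1,\dots,u_i\}^\perp$ is a matrix of the
same kind in dimension $d-i$. Each product therefore reveals $\theta$ plus a
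fresh normal variable of variance $2$, together with off-diagonal entries that
carry no information about $\theta$ or the remaining block.

The decision to stop depends only on what has been observed. So the final
conditional variance of $\theta$ is $2/(n+2)$, and that of $X''(1)$ is
\begin{equation*}
\frac14\Big(\frac{2(d-n)^2}{n+2}+2(d-n)\Big)=\frac{(d+2)(d-n)}{2(n+2)}.
\end{equation*}
This is convex and decreasing in $n$, and $\E[n]\le N+1$. The mean square error,
averaged over $B$, is hence at least
\begin{equation*}
\frac{(d+2)(d-N-1)}{2(N+3)}=\frac{d-N-1}{2d(N+3)}\,\E\|B\|_{\mathrm{HS}}^2 .
\end{equation*}
Since $B\ne0$ almost surely, the proposition follows.

\subsection{Proof of Theorem \ref{smooth}}
In this proof, constants depend only on $r$.

\smallskip\noindent{\bf Step 1)}: The upper bound.\\
Define a process $Y$, with $Y(0)=0$, by solving (\ref{sde}) on each
$[t_m,t_{m+1}]$ with modified coefficients $b_m$ and $\sigma_m$. For $f=b$ or
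$\sigma$, let $f_m(x)$ be the Taylor polynomial of $f$ of degree $q-1$ at
$Y(t_m)$, evaluated at the point nearest to $x$ in the closed unit ball around
$Y(t_m)$. This uses one evaluation per step. The function $f_m$ is Lipschitz and
bounded by $\mathrm{e}$, and it differs from $f(x)$ by at most
$(1+\mathrm{e})|x-Y(t_m)|^q$. The constants in the Burkholder--Davis--Gundy
inequality do not depend on the dimension, so
$\E|Y(t)-Y(t_m)|^{2q}\le Ch^q$ on $[t_m,t_{m+1}]$. As $b$ and $\sigma$ are
$1$-Lipschitz, Gronwall's inequality gives $\|X(1)-Y(1)\|_2^2\le Ch^q$.

\smallskip\noindent{\bf Step 2)}: A criterion for lower bounds.\\
Consider equations for a pair $X=(X',X'')$ of the form
\begin{equation}\label{tri}
\dd X'(t)=\Sigma\,\dd W(t),\qquad\dd X''(t)=U\Psi(X'(t))\dd W(t).
\end{equation}
Here $\Sigma$ is a fixed matrix, $\Psi$ is a fixed function whose values are
linear maps from $\re^d$ to a Euclidean space $F$, and $U$ is an isometry from
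$F$ into $\re^{100\dim F}$. Thus $X''(1)=UJ$, where
$J=\int_0^1\Psi(X'(t))\dd W(t)$. Such an equation is in $\mathcal{S}_r$ if
$\Sigma$, and $\Psi$ with its derivatives up to order $r$, are bounded by $1/2$.

For each $x$, let $F(x)\subset F$ be a subspace containing the ranges of
$\Psi(x)$ and of its derivatives at $x$ up to order $k$. Put $n=10N$. For
$\eta>0$, let $\mathcal{J}$ be the set of vectors in $F$ at distance at least
$\eta$ from every sum $F(x_1)+\dots+F(x_n)$. We claim that
\begin{equation}\label{crit}
\Pb[J\in\mathcal{J}]\ge3/4\quad\text{implies}\quad
e^{\law}_{N,k}(\mathcal{S}_r)\ge\eta/4 .
\end{equation}

Draw $U$ uniformly at random. By Markov's inequality, $\nu\le n$ with probability
at least $0.9$. When the algorithm evaluates at a point with first component
$x_i$, reveal the restriction of $U$ to $F(x_i)$; this determines the answer. Let
$F'=\sum_{i\le\nu}F(x_i)$. As in Step 2 of the proof of Theorem~\ref{main}(ii),
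given the seed and all that has been revealed, $U$ maps $F'^\perp$ by a uniformly
distributed isometry into $(UF')^\perp$.

Let $y$ be the second component of the output, and let $y'$ be its projection on
$(UF')^\perp$. The conditional mean of $|U^\top y'|^2$ is at most $|y'|^2/100$.
So with probability at least $0.86$ we have both $\nu\le n$ and
$|U^\top y'|\le|y'|/2$. On this event, let $v\in\mathcal{J}$ and let $v'$ be its
projection on $F'^\perp$. Then $|v'|\ge\eta$ and
\begin{equation*}
|y-Uv|^2\ge|y'-Uv'|^2\ge|y'|^2-|y'||v'|+|v'|^2\ge\tfrac34\eta^2 .
\end{equation*}
The $1$-Lipschitz function $\min\{\eta/2,\dist(\cdot,U\mathcal{J})\}$ therefore
has mean at least $0.43\,\eta$ at $y$, and at most $\eta/8$ at $X''(1)$. Fixing a
suitable $U$ proves (\ref{crit}).

\smallskip\noindent{\bf Step 3)}: The case $q=r$.\\
Take $d=3$ and $X'=W/4$. Fix a smooth function $\beta$ with compact support in
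$(0,1)^3$ and $\int\beta^2=1$. For $\varepsilon\in(0,1)$ and $i\in\mathbb{Z}^3$,
put $\beta_i(x)=\beta(x/\varepsilon-i)$. Let $I$ be the set of $i$ for which the
cube $\varepsilon(i+[0,1]^3)$ meets the ball of radius $5$ about the origin. Let
$F=\re^I$, with basis $(e_i)$, and define
\begin{equation*}
\Psi(x)v=c_0\varepsilon^rv^1\sum_{i\in I}\beta_i(x)e_i .
\end{equation*}
The supports are disjoint. So (\ref{tri}) is in $\mathcal{S}_r$ for a small
constant $c_0$, and each $F(x)$ can be taken to be a coordinate axis. The
coordinates of $J$ are $c_0\varepsilon^r\zeta_i$, $i\in I$, where for
$i\in\mathbb{Z}^3$
\begin{equation*}
\zeta_i=\int_0^1\beta_i(X'(t))\dd W^1(t),\qquad
\alpha_i=\int_0^1\beta_i(X'(t))^2\dd t .
\end{equation*}

By scaling and the ergodic theorem for Brownian motion on the torus,
$\sum_i\alpha_i\to1$ in probability as $\varepsilon\to0$. In three dimensions,
the expected total time that $X'$ spends in a cube of side $\varepsilon$ is at
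most $C\varepsilon^2$, from any starting point. The Markov property then gives
$\E[\alpha_i^2]\le C\varepsilon^2\E[\alpha_i]$. By the Burkholder--Davis--Gundy
inequality,
\begin{equation*}
\sum_i\E[\zeta_i^4]\le C\sum_i\E[\alpha_i^2]\le C\varepsilon^2 .
\end{equation*}
The variables $\zeta_i^2-\alpha_i$ are stochastic integrals whose integrands have
disjoint supports, so they are orthogonal. Thus
$\E[(\sum_i\zeta_i^2-\sum_i\alpha_i)^2]\le C\varepsilon^2$. Moreover, by Doob's
inequality, $X'$ stays in the ball of radius $5$ up to time $1$ with probability
at least $0.99$, and then $\zeta_i=0$ for $i\notin I$.

Hence, for all small $\varepsilon$ and a constant $C_1$, with probability at
least $3/4$,
\begin{equation*}
\sum_{i\in I}\zeta_i^2\ge\frac12,\qquad\sum_{i\in I}\zeta_i^4\le C_1\varepsilon^2 .
\end{equation*}
On this event, any $n$ indices contribute at most $\sqrt{nC_1}\,\varepsilon$ to
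the first sum. This is at most $1/4$ if $\varepsilon=c_1N^{-1/2}$ with $c_1$
small. So (\ref{crit}) applies with $\eta=c_0\varepsilon^r/2$, and
$p=3+100|I|=O(N^{3/2})$.

\smallskip\noindent{\bf Step 4)}: The case $q=k+1<r$.\\
We use a bound of Davidson and Szarek~\cite[Theorem II.13]{DS}. The smallest
singular value of an $m\times l$ standard Gaussian matrix, $m\le l$, is at least
$\sqrt l-\sqrt m-t$ with probability at least $1-\mathrm{e}^{-t^2/2}$. For
$l=16m$ it is therefore at least $\sqrt l/2$, with probability at least
$1-\mathrm{e}^{-m/2}$.

Let $d'=32n$ and $d''=16(d')^q$. Split $W=(W',W'')$ into parts of these
dimensions, and let $X'=W'/(2\sqrt{d'})$. Take
$F=(\re^{d'})^{\otimes q}\otimes\re^{d''}$ and
\begin{equation*}
\Psi(x)(v',v'')=\frac{c_0}{\sqrt{d''}}\,\phi(x)\otimes v'',\qquad
\phi(x)=\chi(|x|^2)x^{\otimes q},
\end{equation*}
where $\chi$ is smooth, has compact support and equals $1$ on $[0,25]$. The
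derivatives of $\phi$ are bounded independently of $d'$, so (\ref{tri}) is in
$\mathcal{S}_r$ for a small constant $c_0$.

Every term in a derivative of $\phi$ of order at most $q-1$ retains a tensor
factor $x$. So we may take for $F(x)$ the kernel of
$\Pi_x^{\otimes q}\otimes\mathrm{Id}$, where $\Pi_x$ is the orthogonal projection
on $x^\perp$. If $\Pi$ is the orthogonal projection on
$\{x_1,\dots,x_n\}^\perp$, then
\begin{equation*}
\dist(J,F(x_1)+\dots+F(x_n))\ge|(\Pi^{\otimes q}\otimes\mathrm{Id})J| .
\end{equation*}

Regard $J$ as a $(d')^q\times d''$ matrix. Given $W'$, its columns are
independent centred Gaussian vectors with covariance $c_0^2\Theta/d''$, where
$\Theta=\int_0^1\phi(X'(t))\phi(X'(t))^\top\dd t$. By the singular value bound,
$JJ^\top\ge c_0^2\Theta/4$ with probability at least $0.99$. Also $|X'|\le5$ on
$[0,1]$ with probability at least $0.99$. On these two events, for all $\Pi$,
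\begin{equation*}
|(\Pi^{\otimes q}\otimes\mathrm{Id})J|^2\ge\frac{c_0^2}4\int_0^1|\Pi X'(t)|^{2q}\dd t
\ge\frac{c_0^2}4\Big(\int_0^1|\Pi X'(t)|^2\dd t\Big)^q .
\end{equation*}

Let $\xi_1,\xi_2,\dots$ be the independent standard Gaussian vectors in the
Karhunen--Lo\`eve expansion of $W'$, and let $\Xi$ be the matrix with columns
$\xi_1,\dots,\xi_{2n}$. With probability at least $1-\mathrm{e}^{-n}$, all its
singular values are at least $\sqrt{d'}/2$. Since $\Xi-\Pi\Xi$ has rank at most
$n$, we then have $\|\Pi\Xi\|_{\mathrm{HS}}^2\ge nd'/4$ for all $\Pi$. Therefore
\begin{equation*}
\int_0^1|\Pi X'(t)|^2\dd t=\frac1{4d'}\sum_{j\ge1}\frac{|\Pi\xi_j|^2}{\pi^2(j-1/2)^2}
\ge\frac{\|\Pi\Xi\|_{\mathrm{HS}}^2}{16\pi^2n^2d'}\ge\frac1{64\pi^2n}.
\end{equation*}
So (\ref{crit}) applies with $\eta=\frac12c_0(64\pi^2n)^{-q/2}$. Here
$d=O(N^q)$ and $p=O(N^{2q})$, and the theorem is proved.

\end{document}
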